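\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Invariant measures of typical AIETs]{On the dimension of invariant measures of typical affine interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for almost every interval exchange transformation, the invariant measure of any affine interval exchange with the same combinatorial rotation number has Hausdorff and packing dimension zero, unless the log-slope vector is stable. This settles, in every genus, a conjecture of Berk, Fr\k{a}czek, Kotlewski and Trujillo. For central-stable log-slope vectors the conjugacy is therefore not H\"older continuous, but we show that its inverse is. We also extend the trichotomy of these authors from hyperbolic periodic type to all self-similar interval exchanges.
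\end{abstract}

\maketitle

\section{Introduction}

First return maps of flows on compact surfaces to transversal segments are generalized interval exchange transformations. Their linear models are the \emph{interval exchange transformations} (IETs). The simplest maps that may differ metrically from their models are the \emph{affine interval exchange transformations} (AIETs). In this article we determine, for almost every model, the dimension of the invariant measure of every AIET associated with it.

Let $T=(\pi,\lambda)$ be an IET of $I=[0,1)$, where $\pi$ is an irreducible permutation of an alphabet $\A$ with $d\ge2$ letters and $\lambda\in\R_+^\A$ is the length vector. Its \emph{combinatorial rotation number} is the path that Rauzy--Veech induction traces in the Rauzy graph. For $\omega\in\R^\A$, let $\Aff(T,\omega)$ be the set of AIETs of $I$ that have the same path as $T$ and slope $e^{\omega_\alpha}$ on the interval labelled $\alpha$. This set is non-empty exactly when $\langle\omega,\lambda\rangle=0$, see \cite[Proposition 2.3]{MMY}. If $T$ is infinitely renormalizable and uniquely ergodic, then each $f\in\Aff(T,\omega)$ has a unique invariant probability measure $\mu_f$. Its distribution function $h$ is continuous and satisfies $h\circ f=T\circ h$, see \cite{Yo05} and \cite[Section 2]{BFKT}.

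The log-slope vectors $\omega^{(n)}$ of the induced maps are the images of $\omega$ under the Kontsevich--Zorich cocycle. For almost every $T$, we say that $\omega$ is of \emph{stable}, \emph{central-stable} or \emph{unstable type} according as its Lyapunov exponent is negative, zero or positive. The zero vector counts as stable.

For almost every $T$, Cobo \cite{Co} proved that $h$ is a $C^1$-diffeomorphism in the stable case. In the other cases $\mu_f$ is singular, by \cite{Co} and by Trujillo and Ulcigrai \cite{TU}. The latter also showed that $h$ is a homeomorphism in the central-stable case. In genus one more is known. Khanin and Koci\'c \cite{KK} and Trujillo \cite{Tr} proved that the invariant measure of a typical circle homeomorphism with breaks has Hausdorff dimension zero.

In higher genus, the dimension of these singular measures was first studied by Berk, Fr\k{a}czek, Kotlewski and Trujillo \cite{BFKT}. They treat self-similar IETs of hyperbolic periodic type, which form a countable family. There $\dim_H\mu_f$ equals $1$, lies in $(0,1)$, or equals $0$, according to the type of $\omega$ \cite[Theorem 1.1]{BFKT}. Fr\k{a}czek and Kotlewski \cite{FK} then described the behaviour of the intermediate values as $\omega$ becomes large. It is conjectured in the introduction of \cite{BFKT} that the intermediate values disappear for typical $T$, the dimension being zero also in the central-stable case. Our main result proves this conjecture, and does so for the packing dimension as well.

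\begin{theorem}\label{thm:main}
For every irreducible $\pi$ and Lebesgue almost every $\lambda$, the IET $T=(\pi,\lambda)$ has the following property. For all $\omega\in\R^\A$ and all $f\in\Aff(T,\omega)$:
\begin{enumerate}
\item if $\omega$ is of stable type, then $h$ is bi-Lipschitz and $\dim_H\mu_f=1$;
\item if $\omega$ is of central-stable or unstable type, then
\begin{equation}\label{eq:zero}
\lim_{\epsilon\to0}\frac{\log\mu_f(x-\epsilon,x+\epsilon)}{\log\epsilon}=0\qquad\text{for $\mu_f$-a.e.\ }x,
\end{equation}
and hence $\dim_H\mu_f=\dim_P\mu_f=0$.
\end{enumerate}
\end{theorem}

The first part is due to Cobo and is included for completeness. Note that the exceptional set of IETs does not depend on $\omega$.

Our next result concerns the regularity of $h$. It is suggested in \cite[Section 2]{FK} that, for typical $T$ and non-stable $\omega$, neither $h$ nor its inverse is H\"older continuous. This is true for $h$ and false for the inverse.

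\begin{theorem}\label{thm:holder}
For almost every $T$, all $\omega$ and all $f\in\Aff(T,\omega)$, the map $h$ is H\"older continuous if and only if $\omega$ is of stable type. If $\omega$ is of central-stable type, then $h^{-1}$ is H\"older continuous.
\end{theorem}

Finally, we remove all spectral assumptions from \cite[Theorem 1.1]{BFKT}. Complex eigenvalues, additional eigenvalues of modulus one and Jordan blocks are all allowed. Recall that $T$ is \emph{self-similar} if its path is periodic. The matrix $M$ of one period is its \emph{self-similarity matrix}.

\begin{theorem}\label{thm:periodic}
Let $T$ be any self-similar IET and let $f\in\Aff(T,\omega)$.
\begin{enumerate}
\item If $M^k\omega\to0$, then $h$ is bi-Lipschitz and $\dim_H\mu_f=1$.
\item If $(M^k\omega)_{k\ge0}$ is bounded and does not tend to $0$, then $h$ and $h^{-1}$ are H\"older continuous and $0<\dim_H\mu_f\le\dim_P\mu_f<1$.
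\item If $(M^k\omega)_{k\ge0}$ is unbounded, then \eqref{eq:zero} holds.
\end{enumerate}
\end{theorem}

\subsection{The structure and outline of the article}
Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:info} we bound the information content of the dynamical partitions from below by a sum of \emph{deficits}, one for each block of the induction. The basic inequality is a non-periodic form of an estimate from \cite[Section 8]{BFKT}. In Section~\ref{sec:proofs} we prove Theorem~\ref{thm:periodic}, and we deduce the other two theorems from Proposition~\ref{prop:key}. That proposition says that the mean deficit of a non-zero central Oseledets vector is not integrable.

The last two sections prove it by contradiction. In Section~\ref{sec:hodge} we show that, along horocycles, the central vector is the boundary value of a holomorphic function built from differentials of the third kind. These boundary values are real. If they were integrable, the function would extend by reflection, and the central vector would be real analytic and constant along horocycles. The use of period matrices over Teichm\"uller discs to study the cocycle goes back to Kontsevich \cite{Ko} and Forni \cite{Fo}. The reflection step is a local form of a classical theorem of Smirnov on Hardy spaces, see \cite{Du}. In Section~\ref{sec:periodic} we show that integrability would also force such a vector to vanish on all periodic itineraries in a spanning family. This step uses long almost periodic stretches of orbits, the source of distortion exploited on the circle in \cite{KK,Tr}.

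\section{Preliminaries}\label{sec:prelim}

For a vector or a matrix, $|\cdot|$ is the sum of the moduli of the entries. For an interval it is the length. The letters $c$ and $C$ denote positive constants whose values may change.

\subsection{Dimensions of a measure}
The Hausdorff dimension $\dim_H\mu$ and the packing dimension $\dim_P\mu$ are the infima of the corresponding dimensions of Borel sets of full measure. If the upper limit of $\log\mu(x-\epsilon,x+\epsilon)/\log\epsilon$ is at most $a$ almost everywhere, then $\dim_H\mu\le\dim_P\mu\le a$. If the distribution function of $\mu$ is $a$-H\"older, then $\dim_H\mu\ge a$. See \cite[Chapter 10]{Fa}.

\subsection{Rauzy--Veech induction and dynamical partitions}
We refer to \cite{Yo10} for details. Let $T$ be infinitely renormalizable. The $n$-th induced map $T^{(n)}=(\pi^{(n)},\lambda^{(n)})$ exchanges the subintervals $I^{(n)}_\alpha$ of $I^{(n)}$. For $a\le b$, let $W^{a,b}_\alpha$ be the word that lists the intervals $I^{(a)}_\beta$ visited by $I^{(b)}_\alpha$ under $T^{(a)}$ before it returns to $I^{(b)}$. Positions in a word are numbered from $0$. Let $B(a,b)_{\alpha\beta}$ be the number of letters $\beta$ in $W^{a,b}_\alpha$. The matrix $B(a,b)$ is unimodular with positive diagonal, and it is positive when $b$ is large compared with $a$. Moreover,
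\[
\lambda^{(a)}=B(a,b)^{\mathsf T}\lambda^{(b)},\qquad \omega^{(b)}=B(a,b)\,\omega^{(a)}.
\]
The words and the matrix depend only on the path $\gamma$ followed between the times $a$ and $b$, and we also write $B_\gamma=B(a,b)$. Let $S^{a,b}(\alpha,j)$ be the sum of $\omega^{(a)}$ over the first $j$ letters of $W^{a,b}_\alpha$.

Let $f\in\Aff(T,\omega)$. The floors $f^jI^{(n)}_\alpha(f)$ of its Rokhlin towers form a partition $\PP_n$ of $I$. We call $\alpha$ the \emph{type} of such an atom, and we write $P_n(x)$ for the atom containing $x$. The atoms correspond, in order, to those of the analogous partition for $T$. An atom of type $\alpha$ has $\mu_f$-measure $\lambda^{(n)}_\alpha$.

Let $J\in\PP_a$ have type $\beta$. The atoms of $\PP_b$ inside $J$ are indexed by the pairs $(\alpha,j)$ for which $j$ is a position of $\beta$ in $W^{a,b}_\alpha$, and
\begin{equation}\label{eq:child}
\frac{\mu_f(J_{\alpha,j})}{\mu_f(J)}=\frac{\lambda^{(b)}_\alpha}{\lambda^{(a)}_\beta},\qquad
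\frac{|J_{\alpha,j}|}{|J|}=\frac{|I^{(b)}_\alpha(f)|}{|I^{(a)}_\beta(f)|}\,e^{S^{a,b}(\alpha,j)}.
\end{equation}
We call two of these atoms \emph{siblings} if they have the same type $\alpha$.

A finite path, run from time $a$ to time $b$, is \emph{separating} if there is $c>0$ with the following property. For every $\omega^{(a)}\in\R^\A$ and all $\alpha,\beta\in\A$, there are two distinct positions $j,j'$ of $\beta$ in $W^{a,b}_\alpha$ such that
\[
|S^{a,b}(\alpha,j)-S^{a,b}(\alpha,j')|\ge c\,|\omega^{(a)}|.
\]
In particular, all entries of its matrix are at least $2$.

\begin{lemma}\label{lem:sep}
The path of an infinitely renormalizable IET has a separating initial segment. Any finite path that contains a separating path is separating.
\end{lemma}

\begin{proof}
Choose $a<b<e$ so that $B(0,a)$ is positive, $I^{(b)}$ lies in the leftmost interval $I^{(a)}_{\alpha_0}$, and all entries of $B(b,e)$ are at least $2$. The word $W^{a,e}_\alpha$ is a concatenation of the words $W^{a,b}_\eta$, $\eta\in\A$. Each of them begins with $\alpha_0$ and occurs at least twice. So for each $\eta$ there are two positions of $\alpha_0$ in $W^{a,e}_\alpha$ whose sums differ by $\omega^{(b)}_\eta$.

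Now fix a position of $\beta$ in $W^{0,a}_{\alpha_0}$. It yields two positions of $\beta$ in $W^{0,e}_\alpha$ with the same difference. Since $B(0,b)$ is invertible, $\max_\eta|\omega^{(b)}_\eta|\ge c|\omega|$. This proves the first claim.

If a path is prolonged to the right, each new word contains an old one as a factor. If it is prolonged to the left, the substitution argument above applies with $\alpha_0=\beta$, because the added matrix is invertible and has positive diagonal.
\end{proof}

\subsection{A precompact section}\label{sec:section}
Fix $\pi=(\pi_t,\pi_b)$. Let $\Omega$ be its antisymmetric translation matrix, so that $T$ translates $I_\alpha$ by $(\Omega\lambda)_\alpha$. The cone of suspension data is
\[
\Theta=\Big\{\tau\in\R^\A:\ \sum_{\pi_t(\alpha)\le k}\tau_\alpha>0>\sum_{\pi_b(\alpha)\le k}\tau_\alpha\quad\text{for }1\le k<d\Big\}.
\]
For $\tau\in\Theta$, all entries of $-\Omega\tau$ are positive. The induction acts on $\tau$ by the same matrices as on $\lambda$, and it is invertible on almost all pairs $(\lambda,\tau)$. The forward path depends only on $\lambda$ and the backward path only on $\tau$.

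We use the section of Avila, Gou\"ezel and Yoccoz \cite[Section 4]{AGY}. For a loop $\gamma_*$ at $\pi$, put $\Delta_*=B_{\gamma_*}^{\mathsf T}\R_+^\A$ and $\Theta_*=(B_{\gamma_*}^{\mathsf T})^{-1}\Theta$. The loop is \emph{strongly positive} if the closures of $\Delta_*$ and $\Theta_*$, with the origin removed, lie in $\R_+^\A$ and $\Theta$ respectively. It is \emph{neat} if no proper initial segment is also a final segment. Every finite path is contained in a loop with both properties. Indeed, extend it to a strongly positive loop ending with a bottom arrow, and put a long loop of top arrows in front. We fix a strongly positive, neat and separating loop $\gamma_*$, of length $m$. Let
\[
U=\Delta_*\times\Theta_*,\qquad Y=\{(\lambda,\tau)\in U:\ |\lambda|=1,\ -\langle\lambda,\Omega\tau\rangle=1\}.
\]
The set $U$ is an open convex cone, and $Y$ has compact closure in $\R_+^\A\times\Theta$. For $\xi=(\lambda,\tau)\in Y$ and $s\in\R$, we write $\xi_s=(e^s\lambda,e^{-s}\tau)\in U$.

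Let $0=n_0<n_1<\cdots$ be the times that are both preceded and followed by $\gamma_*$ in the path of $\xi$. By neatness, $n_{k+1}\ge n_k+m$. Put
\[
A(\xi)=B(0,n_1),\quad \rho(\xi)=-\log|\lambda^{(n_1)}|,\quad G\xi=(e^{\rho}\lambda^{(n_1)},e^{-\rho}\tau^{(n_1)}).
\]
Then $\rho\ge\log2$ and $\log|A^{\pm1}|\le C\rho$. We need three known facts.

\smallskip\noindent\textbf{(F1)} The map $G$ is invertible and ergodic with respect to an invariant probability measure $\mm$ on $Y$. If points of $U$ are written as $a\xi_s$ with $a>0$, then Lebesgue measure is a constant multiple of $a^{2d-1}\,da\,ds\,d\mm(\xi)$. See \cite{Ve} and \cite[Section 4]{AGY}.

\smallskip\noindent\textbf{(F2)} There is $\epsilon_0>0$ such that $\int_Ye^{\epsilon_0\rho}\,d\mm<\infty$. See \cite[Theorem 4.7]{AGY}.

\smallskip\noindent\textbf{(F3)} The space $H=\Omega\R^\A$ has dimension $2g$, where $g$ is the genus. The cocycle $A$ preserves $H$ and a symplectic form on $H$, and it acts trivially on $\R^\A/H$, see \cite[Section 7]{Yo10}. It has no zero Lyapunov exponent on $H$, see \cite{Fo,AV}.

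\smallskip
Thus the Oseledets splitting is $\R^\A=E^s\oplus E^c\oplus E^u$, where $E^s$ and $E^u$ are complementary Lagrangian subspaces of $H$. For $r\in\R^\A/H$, let $V_r(\xi)$ be the unique vector of $E^c(\xi)$ in the class $r$. It is linear in $r$, and
\[
A(\xi)V_r(\xi)=V_r(G\xi).
\]
We extend these objects to $U$ so that they do not change when $\lambda$ or $\tau$ is rescaled. The spaces $E^u$ and $E^c\oplus E^u$ are defined by growth rates along the backward path, so they depend only on $\tau$. Hence
\begin{equation}\label{eq:past}
V_r(\lambda,\tau)-V_r(\lambda',\tau)\in E^u(\tau)
\end{equation}
whenever both vectors are defined.

\section{Dynamical partitions and their information content}\label{sec:info}

Let $a<b$. If $P_b(x)$ is the atom indexed by $(\alpha,j)$ inside $P_a(x)$, we define the \emph{deficit}
\[
D_{a,b}(x)=\max_{j'}S^{a,b}(\alpha,j')-S^{a,b}(\alpha,j)\ge0,
\]
where $j'$ runs over the positions in $W^{a,b}_\alpha$ that carry the same letter as $j$. The deficit is non-decreasing in $b$. It depends only on the path, on $\omega$ and on the index of the atom. So we may also regard it as a function on the domain of $T$, defined for every $\omega\in\R^\A$.

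\begin{lemma}\label{lem:info}
If $0\le a_1<b_1\le a_2<\dots<b_k\le n$, then for every $x\in I$,
\[
-\log|P_n(x)|\ge\sum_{i=1}^kD_{a_i,b_i}(x).
\]
\end{lemma}

\begin{proof}
List the times $0,a_i,b_i,n$ as $t_0<\dots<t_q$. The atoms of $\PP_n$ correspond to the chains $(\alpha_i,j_i)_{1\le i\le q}$ in which, for $i\ge2$, the letter at position $j_i$ of $W^{t_{i-1},t_i}_{\alpha_i}$ is $\alpha_{i-1}$. By \eqref{eq:child}, the atom of such a chain has length
\[
|I^{(n)}_{\alpha_q}(f)|\exp\sum_{i=1}^qS^{t_{i-1},t_i}(\alpha_i,j_i).
\]
In the chain of $P_n(x)$, replace the position belonging to each pair $(a_i,b_i)$ by one that realizes the maximum in the deficit. The result is again a chain. Its atom has length $|P_n(x)|\exp\sum_iD_{a_i,b_i}(x)$, and this length is at most $1$.
\end{proof}

Call an increasing sequence of times $(n_k)_{k\ge0}$ \emph{regular} for $T$ if the following hold.
\begin{itemize}
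\item At every time $n_k$, the path continues with a fixed separating path $\gamma_*$, whose length $m$ satisfies $m\le n_{k+1}-n_k$.
\item We have $-\log|\lambda^{(n_k)}|=O(k)$.
\end{itemize}
Since $B_{\gamma_*}$ is positive, the entries of $\lambda^{(n_k)}$ are then comparable to one another, uniformly in $k$. Hence
\begin{equation}\label{eq:mass}
C^{-1}e^{-Ck}\le\mu_f(J)\le C2^{-k}\qquad\text{for all }J\in\PP_{n_k}.
\end{equation}
By the separating property, each $J\in\PP_{n_k}$ contains an atom of $\PP_{n_k+m}$ of every type on which $D_{n_k,n_k+m}\ge c|\omega^{(n_k)}|$. With $p=1/|B_{\gamma_*}|$, formula \eqref{eq:child} gives
\begin{equation}\label{eq:norm}
\mu_f\big(\{D_{n_k,b}\ge c|\omega^{(n_k)}|\}\ \big|\ J\big)\ge p\qquad\text{for all }b\ge n_k+m.
\end{equation}

\begin{lemma}\label{lem:dim}
Let $(n_k)$ be regular and let $\ell\ge1$. For $K>0$, let $e_k(K)$ be the least $\mu_f$-average of $\min(D_{n_k,n_{k+\ell}},K)$ over an atom of $\PP_{n_k}$. If
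\[
\sup_{K>0}\ \liminf_{k\to\infty}\frac1k\sum_{i<k}e_i(K)=\infty,
\]
then \eqref{eq:zero} holds.
\end{lemma}

\begin{proof}
Fix an integer $K$ and put $X_i=\min(D_{n_i,n_{i+\ell}},K)$. Along each residue class of $i$ modulo $\ell$, the functions $X_i-\mathbb E(X_i\mid\PP_{n_i})$ are bounded martingale differences for $\mu_f$. Their averages therefore tend to zero almost everywhere. Applying Lemma~\ref{lem:info} to each residue class, we get
\[
-\ell\log|P_{n_{k+\ell}}(x)|\ge\sum_{i<k}X_i(x)\ge\sum_{i<k}e_i(K)-o(k).
\]
Hence $-\frac1k\log|P_{n_k}(x)|\to\infty$ for $\mu_f$-a.e.\ $x$. For such an $x$ and small $\epsilon$, choose $k$ with $|P_{n_{k+1}}(x)|<\epsilon\le|P_{n_k}(x)|$. By \eqref{eq:mass},
\[
0\le\frac{\log\mu_f(x-\epsilon,x+\epsilon)}{\log\epsilon}\le\frac{-\log\mu_f(P_{n_{k+1}}(x))}{-\log|P_{n_k}(x)|}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:easy}
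Let $(n_k)$ be regular for $T$, and let $f\in\Aff(T,\omega)$.
\begin{enumerate}
\item[(a)] If $\sum_k|B(n_k,n_{k+1})|\,|\omega^{(n_k)}|<\infty$, then $h$ is bi-Lipschitz.
\item[(b)] If $|\omega^{(n_k)}|\to\infty$, then \eqref{eq:zero} holds.
\item[(c)] If the set $\{k:|\omega^{(n_k)}|\le K\}$ has positive lower density for some $K$, then $h$ is a homeomorphism with H\"older continuous inverse.
\end{enumerate}
\end{proposition}

\begin{proof}
Summing the second formula in \eqref{eq:child} gives
\begin{equation}\label{eq:bases}
|I^{(n_k)}_\beta(f)|=\sum_{(\alpha,j)}|I^{(n_k+m)}_\alpha(f)|\,e^{S^{n_k,n_k+m}(\alpha,j)},
\end{equation}
and every $\alpha$ occurs in this sum. So, as long as $\omega^{(n_k)}$ stays bounded, the lengths $|I^{(n_k)}_\beta(f)|$, $\beta\in\A$, are uniformly comparable.

(a) The hypothesis bounds the sums $S^{0,n_k}(\alpha,j)$ uniformly. Thus all atoms of $\PP_{n_k}$ have comparable lengths. They also have comparable $\mu_f$-measures. Both the lengths and the measures add up to $1$, so $C^{-1}|J|\le\mu_f(J)\le C|J|$ for $J\in\PP_{n_k}$. By \eqref{eq:mass} the mesh tends to zero, and the same inequalities follow for all intervals.

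(b) By \eqref{eq:norm}, we have $e_k(K)\ge pK$ for all large $k$. Apply Lemma~\ref{lem:dim} with $\ell=1$.

(c) Suppose that $|\omega^{(n_k)}|\le K$, and let $J\in\PP_{n_k}$. Each atom of $\PP_{n_k+m}$ inside $J$ has a sibling, whose length is comparable to its own by \eqref{eq:child}. Its length is therefore at most $(1-\eta)|J|$, where $\eta>0$ is independent of $k$. Consequently the mesh of $\PP_{n_k}$ is at most $Ce^{-ck}$ for all $k$.

If $x<x'$ and $h(x')-h(x)<C^{-1}e^{-Ck}$, then by \eqref{eq:mass} the interval $[x,x']$ contains no atom of $\PP_{n_k}$. It meets at most two atoms, so $x'-x\le2Ce^{-ck}$. This proves the claim.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:holder} and \ref{thm:periodic}}\label{sec:proofs}

We start with the self-similar case, which needs nothing further.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
By Lemma~\ref{lem:sep}, the times $n_k=km$ are regular for a suitable multiple $m$ of the period. The Jordan form of $M$ leaves three possibilities. Either $|M^k\omega|$ tends to zero exponentially, or it stays between two positive constants, or it tends to infinity. Parts (1) and (3) thus follow from Proposition~\ref{prop:easy}(a) and (b).

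Consider the remaining case. The inverse $h^{-1}$ is H\"older by Proposition~\ref{prop:easy}(c). For $J\in\PP_{n_k}$ and an atom $J'\subset J$ of $\PP_{n_{k+1}}$, put
\[
u(J')=\mu_f(J')/\mu_f(J),\qquad v(J')=|J'|/|J|.
\]
By \eqref{eq:child} and \eqref{eq:bases}, we have $v(J')\ge v_0$ for a constant $v_0>0$. So every atom of $\PP_{n_k}$ has length at least $cv_0^k$. A shorter interval meets at most two atoms and has measure at most $C2^{-k}$. Hence $h$ is H\"older and $\dim_H\mu_f>0$.

Since $|\omega^{(n_k)}|$ is bounded below, the separating property provides two siblings in $J$ whose values of $v$ have ratio at least $1+c$. Their values of $u$ are equal. Therefore
\[
\sum_{J'\subset J}\sqrt{u(J')v(J')}=1-\frac12\sum_{J'\subset J}\big(\sqrt{u(J')}-\sqrt{v(J')}\big)^2\le e^{-\eta}
\]
for some $\eta>0$ independent of $k$ and $J$. By induction,
\[
\int\Big(\frac{|P_{n_k}(x)|}{\mu_f(P_{n_k}(x))}\Big)^{1/2}d\mu_f(x)\le e^{-\eta k}.
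\]
Markov's inequality and the Borel--Cantelli lemma give $|P_{n_k}(x)|\le e^{-\eta k}\mu_f(P_{n_k}(x))$ for $\mu_f$-a.e.\ $x$ and all large $k$. By self-similarity, $\mu_f(P_{n_k}(x))$ is comparable to $e^{-\vartheta k}$ for some $\vartheta>0$. So the interval of radius $Ce^{-(\vartheta+\eta)k}$ around $x$ has measure at least $ce^{-\vartheta k}$. It follows that $\dim_P\mu_f\le\vartheta/(\vartheta+\eta)<1$.
\end{proof}

We return to the notation of Section~\ref{sec:section}. Given $\ell\ge1$, $\xi=(\lambda,\tau)\in Y$ and $\omega\in\R^\A$, consider the deficit $D_{0,n_\ell}$ as a function on the domain of $T=(\pi,\lambda)$. Put
\[
\Phi_K(\xi,\omega)=\min_{\beta\in\A}\frac1{\lambda_\beta}\int_{I_\beta}\min(D_{0,n_\ell}(x),K)\,dx,\qquad
\Phi=\lim_{K\to\infty}\Phi_K.
\]
These functions are continuous in $\omega$ and do not depend on $\tau$. We extend them to $U$ by scale invariance. The argument for \eqref{eq:norm} gives
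\begin{equation}\label{eq:Phinorm}
\Phi(\xi,\omega)\ge c\,|\omega|.
\end{equation}

\begin{proposition}\label{prop:key}
There is $\ell\ge1$ such that, for every non-zero $r\in\R^\A/H$,
\[
\int_Y\Phi(\xi,V_r(\xi))\,d\mm(\xi)=\infty.
\]
\end{proposition}

The proof occupies Sections~\ref{sec:hodge} and \ref{sec:periodic}. We first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin by choosing a set of full measure that serves all $r$ at once. Fix a norm on $\R^\A/H$. For $r\ne0$ and $K,\epsilon>0$, let
\[
\Psi_{r,K,\epsilon}(\xi)=\inf\{\Phi_K(\xi,V_{r'}(\xi)+v):\ |r'-r|<\epsilon,\ |v|<\epsilon\}.
\]
By continuity, this bounded function is measurable and increases to $\Phi_K(\xi,V_r(\xi))$ as $\epsilon\downarrow0$. Let $L$ be a positive integer. By Proposition~\ref{prop:key} and monotone convergence, for each $r\neq0$ there are $K$ and $\epsilon$ with $\int\Psi_{r,K,\epsilon}\,d\mm>L$. Countably many of the balls $\{|r'-r|<\epsilon\}$ so obtained cover all non-zero classes. Letting $L$ vary, we get a countable family of functions $\Psi$.

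Call $\xi$ \emph{good} if it satisfies the conclusion of Oseledets' theorem for $A$, and that of Birkhoff's theorem for $\rho$ and for all these functions $\Psi$. Almost every $\xi$ is good. For almost every $\lambda$ the path contains $\gamma_*$, and the branches of the induction preserve null sets. So there is a time $n_0$ at which $\pi^{(n_0)}=\pi$ and $\lambda^{(n_0)}/|\lambda^{(n_0)}|$ is the first coordinate of a good point $\xi$. Shift the return times of $\xi$ by $n_0$ and call them $n_k$ again. They form a regular sequence for $T$, and $\log|B(n_k,n_{k+1})|=o(k)$.

Let $f\in\Aff(T,\omega)$, and write
\[
\omega^{(n_0)}=\omega^s+V_r(\xi)+\omega^u,\qquad \omega^s\in E^s(\xi),\quad \omega^u\in E^u(\xi).
\]
In the stable case $\omega^{(n_k)}$ decays exponentially, and Proposition~\ref{prop:easy}(a) applies. In the unstable case $\omega^u\ne0$, so $|\omega^{(n_k)}|\to\infty$ and Proposition~\ref{prop:easy}(b) applies.

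In the central-stable case $\omega^u=0$ and $r\ne0$, so
\begin{equation}\label{eq:shadow}
\omega^{(n_k)}=V_r(G^k\xi)+o(1).
\end{equation}
By \eqref{eq:child}, the numbers in Lemma~\ref{lem:dim} are $e_k(K)=\Phi_K(G^k\xi,\omega^{(n_k)})$. Given $L$, take a ball of the corresponding cover that contains $r$, together with its constant $K$ and its function $\Psi$. By \eqref{eq:shadow}, we have $e_k(K)\ge\Psi(G^k\xi)$ for large $k$. Hence $\liminf\frac1k\sum_{i<k}e_i(K)>L$. Since $L$ is arbitrary, Lemma~\ref{lem:dim} gives \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
The first claim follows from Theorem~\ref{thm:main}, because $h$ is the distribution function of $\mu_f$. For the second, choose a set of positive $\mm$-measure on which the linear maps $r\mapsto V_r(\xi)$ have bounded norm. Require also that good points visit this set with positive frequency. Then \eqref{eq:shadow} verifies the hypothesis of Proposition~\ref{prop:easy}(c).
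\end{proof}

\section{Central vectors and differentials of the third kind}\label{sec:hodge}

For $\zeta=\lambda+i\tau\in\R_+^\A+i\Theta$, the zippered rectangles construction gives a translation surface $X_\zeta$ of genus $g$ with a finite set $\Sigma$ of marked points. We recall some standard facts; see \cite{Yo10} for (H1), \cite{PS} for (H2) and \cite{Fo} for (H3).

\smallskip\noindent\textbf{(H1)} Integration over the $d$ closed curves that run through the rectangles identifies $H^1(X_\zeta\setminus\Sigma,\R)$ with $\R^\A$. It identifies $H^1(X_\zeta,\R)$ with $H$, and the intersection form with the symplectic form in (F3). The class of a vector modulo $H$ records its periods around the points of $\Sigma$. The induction does not change the surface, and it changes this identification by the matrices $B(0,n)$.

\smallskip\noindent\textbf{(H2)} Let $\FF(\zeta)\subset\C^\A$ consist of the classes of meromorphic differentials on $X_\zeta$ that have at most simple poles, all in $\Sigma$. This space has dimension $d-g$ and depends holomorphically on $\zeta$. Moreover, $\FF(\zeta)\cap H_\C=H^{1,0}(X_\zeta)$ and $\FF(\zeta)+H_\C=\C^\A$.

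\smallskip\noindent\textbf{(H3)} The Hodge norm $\|v\|_\zeta$ of $v\in H_\C$ is the least $L^2$-norm of a closed form in the class $v$. It is continuous in $\zeta$ and unchanged when $\zeta$ is rescaled. For $0<y\le1$, quasiconformality gives
\begin{equation}\label{eq:qc}
y^{1/2}\|v\|_{\lambda+i\tau}\le\|v\|_{\lambda+iy\tau}\le y^{-1/2}\|v\|_{\lambda+i\tau}.
\end{equation}
The Hodge decomposition is orthogonal, and $\|v^{1,0}\|^2-\|v^{0,1}\|^2=i\int v\wedge\bar v$.

\smallskip
The last integral vanishes if $v$ is real, or if $v$ lies in the complexification of a real Lagrangian subspace. In both cases
\begin{equation}\label{eq:half}
\|v\|_\zeta=\sqrt2\,\|v^{0,1}\|_\zeta.
\end{equation}

Fix $r\in\R^\A/H$ and write $V=V_r$. The imaginary part is an isomorphism from $H^{1,0}$ onto $H$. So $\FF(\zeta)$ contains a unique \emph{real} vector $R(\zeta)$ in the class $r$, and $R$ is real analytic in $\zeta$. The aim of this section is the following statement.

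\begin{proposition}\label{prop:rigid}
Suppose that $\int_Y|V|\,d\mm<\infty$. Then $V(\lambda,\tau)=R(\lambda+i\tau)$ for almost every $(\lambda,\tau)\in U$. Moreover, for every $(\lambda,\tau)\in U$, the vector $R(\lambda+t\tau+i\tau)$ is independent of $t\in\R$ as long as $(\lambda+t\tau,\tau)\in U$.
\end{proposition}

By \eqref{eq:half}, the space $E^u(\tau)_\C$ meets $H^{1,0}$ trivially. Counting dimensions, we get $\C^\A=\FF(\zeta)\oplus E^u(\tau)_\C$ for every $\zeta$. For almost every $(\lambda,\tau)\in U$, let $F(\lambda,\tau)$ be the projection of $V(\lambda,\tau)$ onto $\FF(\lambda+i\tau)$ along $E^u(\tau)_\C$. Put
\[
N(\lambda,\tau)=\|R(\lambda+i\tau)-V(\lambda,\tau)\|_{\lambda+i\tau},\qquad
N'(\lambda,\tau)=\|\im F(\lambda,\tau)\|_{\lambda+i\tau}.
\]
The vectors $F-V$ and $R-V$ differ by an element of $H^{1,0}$, and \eqref{eq:half} applies to both. Hence
\begin{equation}\label{eq:FN}
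\|F(\lambda,\tau)-V(\lambda,\tau)\|_{\lambda+i\tau}=N(\lambda,\tau).
\end{equation}
The functions $F$, $N$ and $N'$ do not change when $(\lambda,\tau)$ is multiplied by a positive number. By (H1), we have $N(\xi_{s+\rho(\xi)})=N((G\xi)_s)$, and likewise for $N'$. Thus $N$ and $N'$ define functions on the special flow over $G$ with roof $\rho$. This flow preserves the finite measure $d\mm\,ds$.

\begin{lemma}\label{lem:growth}
We have $N(\xi_s)\le Ce^{3s}|V(\xi)|$ for almost every $\xi\in Y$ and all $s\ge0$.
\end{lemma}

\begin{proof}
Let $\xi=(\lambda,\tau)$ and $y=e^{-2s}$. Let $(x_1,x_2)$ be flat coordinates on $X_{\lambda+i\tau}$. Then $X_{\lambda+iy\tau}$ is the same surface with the complex coordinate $x_1+iyx_2$.

Since $Y$ is precompact, there is $b>0$, independent of $\xi$, such that the flat discs of radius $2b$ around the points of $\Sigma$ are embedded and disjoint. On the disc around $\sigma\in\Sigma$, centre the coordinates at $\sigma$. Let $\theta$ be the polar angle, $\theta_\sigma$ the total angle, and $r_\sigma$ the period of $V$ around $\sigma$. Represent $V$ by a real closed form $\beta$ on $X\setminus\Sigma$ that equals $r_\sigma\,d\theta/\theta_\sigma$ on these discs. By precompactness, we can arrange that $|\beta|\le C|V|$ outside the discs of radius $b$.

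On each punctured disc, the function $\Lambda_y=\log(x_1+iyx_2)-i\theta$ is single-valued. Since $(\cos\theta+iy\sin\theta)e^{-i\theta}$ has real part at least $y$, we have $|\Lambda_y|+|d\Lambda_y|\le C/y$ between the radii $b$ and $2b$. Let $\chi_\sigma$ be a radial cut-off equal to $1$ up to radius $b$ and supported in the disc of radius $2b$. Put
\[
\beta_y=\beta+\sum_{\sigma\in\Sigma}\frac{r_\sigma}{i\theta_\sigma}\,d(\chi_\sigma\Lambda_y).
\]
This closed form still represents $V$. On the disc of radius $b$ around $\sigma$ it equals $\frac{r_\sigma}{i\theta_\sigma}\,d\log(x_1+iyx_2)$, which is meromorphic on $X_{\lambda+iy\tau}$ with at most a simple pole. Outside these discs it is bounded by $C|V|/y$ in the original flat metric.

Let $\eta$ be the meromorphic differential with class $R(\lambda+iy\tau)$. It has the same residues as $\beta_y$. So $\beta_y-\eta$ is a smooth closed form on the compact surface $X_{\lambda+iy\tau}$, and it represents $V-R$. Its $(0,1)$-part is that of $\beta_y$. This part vanishes on the small discs and has $L^2$-norm at most $Cy^{-3/2}|V|$ on $X_{\lambda+iy\tau}$. Harmonic projection preserves types and does not increase norms. So \eqref{eq:half} gives $N(\lambda,y\tau)\le Cy^{-3/2}|V|$.
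\end{proof}

\begin{lemma}\label{lem:moments}
Suppose that $\int_Y|V|\,d\mm<\infty$.
\begin{enumerate}
\item[(a)] There is $\epsilon\in(0,1)$ such that, for every compact set $Q\subset U$,
\[
\sup_{0<y\le1}\int_QN(\lambda,y\tau)^\epsilon\,d\lambda\,d\tau<\infty.
\]
\item[(b)] For almost every $(\lambda,\tau)\in U$, we have $F(\lambda,y\tau)\to V(\lambda,\tau)$ as $y\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:growth}, the Cauchy--Schwarz inequality and (F2), for small $\epsilon$ we have
\[
\int_Y\int_0^{\rho(\xi)}N(\xi_s)^\epsilon\,ds\,d\mm\le C\Big(\int_Y\rho^2e^{6\epsilon\rho}\,d\mm\Big)^{1/2}\Big(\int_Y|V|^{2\epsilon}\,d\mm\Big)^{1/2}<\infty.
\]
The special flow preserves $d\mm\,ds$, and $\rho\ge\log2$. So the left-hand side bounds $\int_Y\int_u^{u+\log2}N(\xi_s)^\epsilon\,ds\,d\mm$ for every $u\in\R$. Replacing $\tau$ by $y\tau$ amounts to a rescaling and a shift of $s$ by $-\frac12\log y$. The claim now follows from (F1).

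(b) Put $s_k=\sum_{j<k}\rho(G^j\xi)$ and $A_k=B(0,n_k)$. By integrability, $\rho(G^k\xi)$ and $\log^+|V(G^k\xi)|$ are $o(k)$ for almost every $\xi$. Let $s_k\le s\le s_{k+1}$. Lemma~\ref{lem:growth}, applied at $G^k\xi$, gives $N(\xi_s)\le e^{o(k)}$.

On the other hand, let $v\in E^u(\xi)_\C$. By (H1), \eqref{eq:qc} and the precompactness of $Y$, its Hodge norm at $\xi_s$ is at least $ce^{-\rho(G^k\xi)}|A_kv|$. By Oseledets' theorem, this is at least $e^{ck}|v|$ for large $k$, uniformly in $v$. Taking $v=F(\xi_s)-V(\xi)$ and using \eqref{eq:FN}, we get $|F(\xi_s)-V(\xi)|\le e^{-ck+o(k)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
\emph{Step 1: a holomorphic function.} Take $(\lambda,\tau)\in U$ and $t_0>0$ such that $(\lambda+t\tau,\tau)\in U$ for $|t|\le2t_0$. We may choose the same $t_0$ for all nearby points. Put $J=[-t_0,t_0]$ and $V(t)=V(\lambda+t\tau,\tau)$. For $z=t+iy$ with $|t|<2t_0$ and $y>0$, let $\varphi(z)$ be the projection of $V(0)$ onto $\FF(\lambda+z\tau)$ along $E^u(\tau)_\C$. By (H2), $\varphi$ is holomorphic. By \eqref{eq:past},
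\[
\varphi(t+iy)=F(\lambda+t\tau,y\tau)
\]
whenever $V(t)$ is defined.

The shears $(\lambda,\tau)\mapsto(\lambda+t\tau,\tau)$ preserve Lebesgue measure. By Lemma~\ref{lem:moments}, Fubini's theorem and Fatou's lemma, almost every $(\lambda,\tau)$ has the following properties.
\begin{enumerate}
\item[(i)] The function $V(t)$ is integrable on $J$.
\item[(ii)] For almost every $t\in J$, we have $\varphi(t+iy)\to V(t)$ as $y\to0$.
\item[(iii)] The integrals $\int_JN(\lambda+t\tau,y_n\tau)^\epsilon\,dt$ are bounded along some sequence $y_n\to0$.
\end{enumerate}
Fix such a point.

\smallskip
\emph{Step 2: a Hardy space bound.} Choose a real symplectic basis of $H$ whose first $g$ vectors span $E^u(\tau)$. In this basis, $H^{1,0}(X_{\lambda+z\tau})$ is the graph of a period matrix $\Pi(z)$, which is holomorphic in $z$. With the appropriate sign convention, Riemann's bilinear relations show that $\im\Pi$ is positive definite and that
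\[
\|v\|_{\lambda+z\tau}^2=\bar v^{\mathsf T}(\im\Pi(z))^{-1}v\qquad\text{for }v\in E^u(\tau)_\C.
\]
Hence $|v|^2\le C\psi(z)\|v\|_{\lambda+z\tau}^2$, where $\psi=\operatorname{tr}\im\Pi$. With \eqref{eq:FN}, this gives
\begin{equation}\label{eq:point}
|\varphi(t+iy)-V(t)|\le C\,\psi(t+iy)^{1/2}\,N(\lambda+t\tau,y\tau).
\end{equation}

The function $\psi$ is positive and harmonic, so $\sup_{0<y\le1}\int_J\psi(t+iy)\,dt<\infty$. Indeed, the harmonic measure of the rectangle $(-\frac32t_0,\frac32t_0)\times(y,3)$, seen from $2i$, has density bounded below on $J+iy$, uniformly in $y\le1$.

Put $a=\epsilon/4$. By \eqref{eq:point}, (i), (iii) and the Cauchy--Schwarz inequality, the functions $|\varphi(\cdot+iy_n)|^a$ are bounded in $L^2(J)$. By (ii), they converge to $|V|^a$ in $L^1(J)$.

\smallskip
\emph{Step 3: reflection.} Choose $t_1<0<t_2$ in $J$ at which the convergence in (ii) holds, and let $J'=(t_1,t_2)$. Then $|\varphi|$ is bounded by some constant $C_0$ on the top and the two vertical sides of the rectangle $J'\times(0,1)$. Let $\mathsf P$ denote the Poisson integral in the upper half-plane. Since $|\varphi|^a$ is subharmonic, the maximum principle on $J'\times(y_n,1)$ gives
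\[
|\varphi(z)|^a\le C_0^a+\mathsf P\big[1_{J'}|\varphi(\cdot+iy_n)|^a\big](z-iy_n).
\]
Let $n\to\infty$ and apply Jensen's inequality. We obtain
\[
|\varphi(z)|\le C\big(1+\mathsf P[1_{J'}|V|](z)\big)\qquad\text{on }J'\times(0,1).
\]
By (i), the functions $\varphi(\cdot+iy)$ are therefore uniformly integrable on $J'$. By (ii), they converge in $L^1(J')$ to the real function $V$. The extension $\varphi(\bar z)=\overline{\varphi(z)}$ is then a weak solution of the Cauchy--Riemann equations near $J'$. So it is holomorphic there, and it is real on $J'$. In particular, $\im\varphi(iy)=O(y)$.

\smallskip
\emph{Step 4: recurrence.} By Step 3 and \eqref{eq:qc},
\[
N'(\lambda,y\tau)=\|\im\varphi(iy)\|_{\lambda+iy\tau}=O(y^{1/2}).
\]
Thus $N'$ tends to zero along almost every forward orbit of the special flow. By Poincar\'e recurrence, $N'=0$ almost everywhere, and hence almost everywhere on $U$.

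By Fubini's theorem, for almost every $(\lambda,\tau)$ the holomorphic function $\varphi$ is real-valued, and so it is constant. Being a real vector of $\FF(\lambda+z\tau)$ in the class $r$, it equals $R(\lambda+z\tau)$. By Lemma~\ref{lem:moments}(b), the constant is $V(\lambda,\tau)$. This proves the first claim. It also shows that $\frac{d}{dt}R(\lambda+t\tau+i\tau)|_{t=0}=0$ almost everywhere on $U$. By continuity this holds everywhere, and the second claim follows because $U$ is convex.
\end{proof}

\section{Periodic intervals -- proof of Proposition~\ref{prop:key}}\label{sec:periodic}

Let $\lambda^*\in\Delta_*$ be a rational vector. The IET $(\pi,\lambda^*)$ permutes finitely many intervals of equal length by translations. To each cycle of this permutation we attach the vector $w\in\R^\A$ that counts its visits to the intervals $I_\beta$. The period of the cycle is $q=|w|$. Every cycle passes through a whole tower of $\gamma_*$, so all entries of $w$ are positive.

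The vector $\lambda^*$ is a multiple of the sum of the vectors $w$ of its cycles. Since the rational vectors in $\Delta_*$ span $\R^\A$, we can fix finitely many pairs $(\lambda^*,w)$ whose vectors $w$ span $\R^\A$. We choose $\ell$ so that $2^\ell$ exceeds all their periods.

Let $(\lambda^*,w)$ be one of these pairs, and put $\delta(\lambda)=\langle w,\Omega\lambda\rangle$. Then $\delta(\lambda^*)=0$. Also $\delta(\tau)<0$ for $\tau\in\Theta$, so the linear form $\delta$ is non-zero.

\begin{lemma}\label{lem:cusp}
There are a neighbourhood $O\subset\Delta_*$ of $\lambda^*$ and a constant $c>0$ such that, for almost every $(\lambda,\tau)\in O\times\Theta_*$ and every $\omega\in\R^\A$,
\[
\Phi((\lambda,\tau),\omega)\ge c\,\frac{|\langle w,\omega\rangle|}{|\delta(\lambda)|}.
\]
\end{lemma}

\begin{proof}
Fix $\beta\in\A$. Choose a compact interval $J$, of length $3b$, in the interior of an interval of the cycle that lies in $I_\beta$. For $\lambda$ close to $\lambda^*$, the interval $J$ keeps its itinerary under $T=(\pi,\lambda)$ for $q$ steps. Thus $T^q$ acts on $J$ as the translation by $\delta=\delta(\lambda)$, and the sum of $\omega$ over these steps is $\langle w,\omega\rangle$. We may assume that $0<|\delta|<b/2$.

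The towers at time $n_\ell$ have height at least $2^\ell>q$. So $x$ and $T^qx$ never lie in the same floor. Hence any floor that meets the middle third of $J$ has length at most $|\delta|$. The entries of $\lambda^{(n_\ell)}$ are comparable to one another, and therefore
\[
|I^{(n_\ell)}|\le C|\delta|.
\]

Let $k=\lfloor\kappa/|\delta|\rfloor$, where $\kappa\in(0,b)$ is a small constant. The set of points $x$ such that $T^ix\in I^{(n_\ell)}$ for some $|i|\le kq$ has measure at most $(2kq+1)C|\delta|$. We fix $\kappa$, and then shrink the neighbourhood of $\lambda^*$, so that this is at most $b/2$ and $k\ge\kappa/(2|\delta|)$.

Let $x$ be a point of the middle third of $J$ outside this set. The points $T^{\pm kq}x=x\pm k\delta$ lie in $J\subset I_\beta$, and in the same tower as $x$. The sums $S^{0,n_\ell}$ at their positions differ from the sum at the position of $x$ by $\pm k\langle w,\omega\rangle$. Hence $D_{0,n_\ell}(x)\ge k|\langle w,\omega\rangle|$. This holds on a subset of $I_\beta$ of measure at least $b/2$. Taking the minimum over $\beta$ proves the lemma.
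\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $\Phi(\xi,V_r(\xi))$ is $\mm$-integrable for some $r$. By \eqref{eq:Phinorm}, so is $|V_r|$. Proposition~\ref{prop:rigid} then shows that $V_r=R$ almost everywhere on $U$.

Take one of our pairs $(\lambda^*,w)$. By Lemma~\ref{lem:cusp} and (F1), the function
\[
\frac{|\langle w,R(\lambda+i\tau)\rangle|}{|\delta(\lambda)|}
\]
is locally integrable on $O\times\Theta_*$. The numerator is continuous, and $1/|\delta|$ is not integrable near any point of the hyperplane $\delta=0$. So $\langle w,R(\lambda+i\tau)\rangle=0$ whenever $(\lambda,\tau)\in O\times\Theta_*$ and $\delta(\lambda)=0$.

Fix $\tau^*\in\Theta_*$. If $(\lambda,\tau)$ is close to $(\lambda^*,\tau^*)$, then $t=-\delta(\lambda)/\delta(\tau)$ is small and $\delta(\lambda+t\tau)=0$. By the second claim of Proposition~\ref{prop:rigid},
\[
\langle w,R(\lambda+i\tau)\rangle=\langle w,R(\lambda+t\tau+i\tau)\rangle=0.
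\]
The real analytic function $\langle w,R\rangle$ thus vanishes on an open set, and hence on all of $U$. The vectors $w$ span $\R^\A$, so $R=0$ on $U$. Since $R$ lies in the class $r$, we conclude that $r=0$.
\end{proof}

\end{document}
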